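\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{thmi}{Theorem I}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\H}{\mathcal{H}}

\title[Separation of thin free boundaries]{Separation of the thin free boundaries in a two phase problem without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-1<a<1$ and let $u$ be a minimizer, possibly changing sign, of
\[
\int_{D}{|x_n|^a |\nabla u|^2} + \int_{D \cap (\R^{n-1} \times \{0\} )}{\lambda^+ \chi_{ \{u > 0\} } + \lambda^- \chi_{ \{u<0\} }} \ d\H^{n-1}.
\]
Allen proved that the free boundaries $\partial\{u(\,\cdot\,,0)>0\}$ and $\partial\{u(\,\cdot\,,0)<0\}$ are disjoint, and that $u$ has one sign in a solid ball around each of their points. We give a short proof of both statements. It uses no blow-ups and no continuity estimate for $u$.
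\end{abstract}

\maketitle

\section{Introduction} \label{S: introduction}

This paper gives a short proof that the two phases of the Bernoulli problem for the fractional Laplacian stay apart. The one phase problem for $(-\Delta)^s$, $0<s<1$, was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS}. The extension theorem of \cite{CS} turns it into a local problem in one more dimension, with weight $|x_n|^a$ and $a=1-2s$. Its two phase version concerns minimizers of
\begin{equation} \label{E: functional}
J(u,D)=\int_{D}{|x_n|^a |\nabla u|^2} + \int_{D \cap (\R^{n-1} \times \{0\} )}{\lambda^+ \chi_{ \{u > 0\} } + \lambda^- \chi_{ \{u<0\} }} \ d\H^{n-1}
\end{equation}
with prescribed boundary values. Here $D\subset\R^n$ is open, $n\ge2$, and $\lambda^\pm$ are positive constants. No symmetry in $x_n$ is assumed. The free boundaries are
\[
\Gamma^+ = D\cap\partial \{u(\,\cdot\,, 0) > 0 \} \quad\text{and}\quad \Gamma^- = D\cap\partial \{u(\,\cdot\,, 0) < 0 \},
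\]
where $\partial$ is taken in $\R^{n-1}\times\{0\}$.

\subsection*{Motivation}
In the classical problem of Alt, Caffarelli and Friedman \cite{ACF} the two phases may meet, and the points where they do are the hardest to treat. For \eqref{E: functional} there are no such points, so the local study of $\Gamma^\pm$ reduces to the one phase problem. It is desirable to have this reduction before developing any two phase regularity theory.

\subsection*{Main Results}
We prove the following theorem of Allen \cite{A}.

\begin{thmi}
Let $-1<a<1$ and let $u$ minimize \eqref{E: functional}. Then $\Gamma^+$ and $\Gamma^-$ are disjoint. Moreover, each point of $\Gamma^+$ is the center of a solid ball on which $u\ge0$, and each point of $\Gamma^-$ is the center of a solid ball on which $u\le0$.
\end{thmi}

The case $a=0$ is due to Allen and Petrosyan \cite{AP}, who used the monotonicity formula of \cite{ACF}. For general $a$, the proof in \cite{A} obtains optimal $C^{0,s}$ regularity from Almgren's frequency formula, and nondegeneracy from Steiner symmetrization. A Weiss formula shows that blow-ups are homogeneous, and the Courant--Fischer principle shows that they cannot change sign. The sign in the solid ball comes from a further blow-up and the boundary Harnack inequality. Allen and Smit Vega Garcia \cite{AS} extended the theorem to almost minimizers that are even in $x_n$, again after proving optimal regularity and compactness of rescalings.

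We keep the Weiss formula and nondegeneracy, and give short proofs of both. We also keep the central idea of \cite{A}, that a change of sign costs a second eigenvalue. The new step, Lemma \ref{L: small}, applies this idea to $u$ itself at every radius. At each radius one of $u^+$, $u^-$ has frequency at least $\min\{1,2s\}$, which is more than $s$. If neither is ever small compared with $r^s$, the Weiss energy becomes negative, and then it must be the same phase at all small radii. That phase decays faster than $r^s$, a contradiction. No upper bound on the growth of $u$ is needed. A single comparison with a Poisson integral gives both nondegeneracy and the sign in the solid ball.

Thus the proof does without optimal regularity, compactness, Almgren's formula, symmetrization and the boundary Harnack inequality. The only results quoted are the standard linear facts at the start of Section \ref{S: weights}.

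\subsection*{Outline of Paper}
The sections are as follows.

- Section \ref{S: weights} recalls the linear facts and tests minimality against three competitors.

- Section \ref{S: nondegeneracy} compares $u$ with a Poisson integral and deduces nondegeneracy.

- Section \ref{S: weiss} states the Weiss formula, which is proved in the appendix.

- Section \ref{S: steklov} proves the eigenvalue bound.

- Section \ref{S: separation} proves Theorem I.

\subsection*{Notation and Terminology}
We call $\R^{n-1}\times\{0\}$ the thin space, and write $\Omega'$ for the part of a set $\Omega$ lying in it. Integrals over subsets of the thin space are with respect to $\H^{n-1}$ unless otherwise indicated. $B_r$ is the open ball of radius $r$ about the origin, and $S=\partial B_1$. We set $s=(1-a)/2$, $u^\pm=\max\{\pm u,0\}$, and
\[
d\mu=|x_n|^a\,dx,\qquad d\sigma=|x_n|^a\,d\H^{n-1}\ \text{ on } S,\qquad \|f\|^2=\int_S f^2\,d\sigma .
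\]
$H^1(a,D)$ is the space of $v$ with $v,\nabla v\in L^2(D,\mu)$. (In \cite{A} the weight is placed only on $\nabla v$; locally the spaces agree.) Positive constants $c,C$ depend only on $n,a,\lambda^\pm$.

By a \emph{minimizer in $B_1$} we mean a minimizer in some neighborhood of $\overline B_1$. Minimality is preserved by translations along the thin space and by the rescaling
\[
u_r(x)=r^{-s}u(rx),\qquad J(u_r,B_1)=r^{1-n}J(u,B_r).
\]
Also $-u$ is a minimizer, with $\lambda^+$ and $\lambda^-$ exchanged.

We define $u(x)$ at every point as the upper limit of the averages of $u$ over balls shrinking to $x$. This agrees $\H^{n-1}$-a.e.\ with the trace on the thin space. A bound $u\le m$ or $u\ge m$ that holds a.e.\ in an open set then holds everywhere in that set. Minimizers are in fact continuous \cite{A}, so this is the usual representative, but we never use that.

\section{The weight and $a$-harmonic functions} \label{S: weights}

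The function $|x_n|^a$ is a Muckenhoupt $A_2$ weight. Smooth functions on $\overline B_1$ are dense in $H^1(a,B_1)$. The traces on $B_1'$ and on $S$ are continuous maps into $L^2(B_1')$ and $L^2(S,\sigma)$, and they commute with truncation. See \cite{K} and \cite[Section 2]{ALP}. We call $w$ $a$-subharmonic if $\int\nabla w\cdot\nabla\phi\,d\mu\le0$ for all nonnegative $\phi\in H^1_0(a,\cdot)$. The following is in \cite{FKS} and \cite[Chapter 3]{HKM}.

\begin{proposition}[Local boundedness] \label{P: bounded}
If $w\ge0$ is $a$-subharmonic in a ball $B$, and $\frac12B$ is the concentric ball of half the radius, then
\[
\sup_{\frac12B}w\le \frac{C}{\mu(B)}\int_B w\,d\mu .
\]
\end{proposition}

The Poisson kernel of Caffarelli and Silvestre \cite{CS} is
\[
P(x,y)=c_{n,s}\frac{|x_n|^{2s}}{|x-y|^{n-1+2s}},\qquad x_n\ne0,\quad y_n=0,
\]
normalized by $\int P(x,y)\,dy=1$. We write $P[f](x)=\int P(x,y)f(y)\,dy$, the integral being over the thin space. From \cite{CS} we need the following.

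\begin{proposition}[Extension] \label{P: extension}
Let $f\in H^1(a,\R^n)$ be bounded with compact support. Then $P[f]\in H^1(a,B_1)$, and it has the same trace as $f$ on the thin space. Moreover $\int\nabla P[f]\cdot\nabla\phi\,d\mu=0$ for all $\phi\in H^1_0(a,B_1)$ that vanish on $B_1'$.
\end{proposition}

The competitors in the next lemma are of the kind introduced in \cite{AC}. The proof of (ii) follows \cite[Section 4]{ALP}.

\begin{lemma} \label{L: competitors}
Let $u$ be a minimizer in $B_1$.
\begin{enumerate}
\item[(i)] $\int\nabla u\cdot\nabla\phi\,d\mu=0$ for all $\phi\in H^1_0(a,B_1)$ that vanish on $B_1'$.
\item[(ii)] $u^+$ and $u^-$ are $a$-subharmonic. In particular $u$ is locally bounded.
\item[(iii)] If $M>0$ and $u\le M$ in $B_1$, then $\H^{n-1}(\{u>0\}\cap B'_{1/2})\le CM^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The thin term of $J(u+t\phi,B_1)$ does not depend on $t\in\R$.

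(ii) Let $\phi\ge0$ be a test function and $t>0$. Replacing $u$ by $(u^+-t\phi)^+-u^-$ does not increase the thin term. Therefore
\[
\int|\nabla u^+|^2\,d\mu\le\int|\nabla(u^+-t\phi)^+|^2\,d\mu\le\int|\nabla(u^+-t\phi)|^2\,d\mu .
\]
Expand, divide by $t$, and let $t\to0$. For $u^-$, apply this to $-u$.

(iii) Fix a smooth $\zeta\ge0$ with $\zeta=0$ on $B_{1/2}$ and $\zeta=1$ outside $B_{3/4}$. Replacing $u$ by $\min\{u,M\zeta\}$ raises the Dirichlet term by at most $M^2\int|\nabla\zeta|^2\,d\mu$. It lowers the thin term by at least $\lambda^+\H^{n-1}(\{u>0\}\cap B'_{1/2})$.
\end{proof}

\section{Nondegeneracy} \label{S: nondegeneracy}

Near the origin a minimizer is controlled by its thin values, up to an error of order $|x_n|^{2s}$.

\begin{lemma} \label{L: poisson}
Let $u$ be a minimizer in $B_1$ with $u\le M$ in $B_1$, where $M>0$. Put $g=\max\{u,-M\}$. Then for a.e.\ $x\in B_{1/4}$
\begin{equation} \label{E: poisson}
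u(x)\le\int_{B'_{1/2}}P(x,y)g(y)\,dy+CM|x_n|^{2s}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. The function $1-P[\eta]$ is continuous and positive on the compact set $\overline B_1\setminus B_{3/4}$. Choose $K=K(n,a)\ge2$ with $K(1-P[\eta])\ge2$ there, and set
\[
v=P[\eta g]+KM(1-P[\eta])=P[\eta g+KM(1-\eta)].
\]
Since $|g|\le M$, we have $v\ge g\ge u$ on $B_1'$, and $v\ge-M+2M\ge u$ in $B_1\setminus B_{3/4}$. So $\phi=(u-v)^+$ is admissible in Proposition \ref{P: extension} and in Lemma \ref{L: competitors}(i). Hence
\[
\int|\nabla\phi|^2\,d\mu=\int\nabla(u-v)\cdot\nabla\phi\,d\mu=0,
\]
and $u\le v$ in $B_1$. The thin values of $v$ equal $g$ on $B'_{1/2}$ and are at most $KM$ elsewhere. Since $\int_{|y|\ge1/2}P(x,y)\,dy\le C|x_n|^{2s}$ for $x\in B_{1/4}$, we obtain \eqref{E: poisson}.
\end{proof}

\begin{corollary} \label{C: upper}
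Under the same hypotheses, for $0<\rho\le1/8$,
\begin{equation} \label{E: upper}
\sup_{B_\rho}u^+\le C\rho^{2s}\bigl(M+I(\rho)\bigr),\quad\text{where}\quad I(\rho)=\int_{B'_{1/2}}\frac{u^+(y)}{(\rho+|y|)^{n-1+2s}}\,dy .
\end{equation}
\end{corollary}

\begin{proof}
Since $g\le u^+$, inequality \eqref{E: poisson} holds with $u^+$ in place of both $u$ and $g$. Average it over $B_{2\rho}$ and apply Proposition \ref{P: bounded} to $u^+$. It remains to check that
\[
\frac1{\mu(B_{2\rho})}\int_{B_{2\rho}}P(x,y)\,d\mu(x)\le\frac{C\rho^{2s}}{(\rho+|y|)^{n-1+2s}} .
\]
If $|y|\ge4\rho$, then $P(x,y)$ itself obeys this bound. If $|y|<4\rho$, use $|x_n|^aP(x,y)\le C|x-y|^{2-n-2s}$. The integral is then at most $C\rho^{2-2s}$, while $\mu(B_{2\rho})=c\rho^{n+1-2s}$.
\end{proof}

Nondegeneracy follows by iterating a decay estimate, a scheme familiar from the classical problem; compare \cite[Section 10]{DT}.

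\begin{theorem}[Nondegeneracy] \label{T: nondegeneracy}
There is $\epsilon=\epsilon(n,a,\lambda^\pm)>0$ with the following property. Let $u$ be a minimizer in $B_1$ and $0<r\le1$. If $u\le\epsilon r^s$ in $B_r$, then $u\le0$ on $B'_{r/2}$. If $u\ge-\epsilon r^s$ in $B_r$, then $u\ge0$ on $B'_{r/2}$.
\end{theorem}

\begin{proof}
By symmetry we prove only the first statement. Let $v$ be any minimizer in $B_1$ with $v\le M$ there. By Lemma \ref{L: competitors}(iii), $\int_{B'_{1/2}}v^+\le CM^3$, so \eqref{E: upper} gives
\[
\sup_{B_\rho}v^+\le C_0\bigl(\rho^{2s}M+\rho^{1-n}M^3\bigr),\qquad C_0=C_0(n,a,\lambda^\pm).
\]
Fix $\rho\le1/8$ with $C_0\rho^s\le1/2$, and then fix $M>0$ with $C_0\rho^{1-n}M^2\le\rho^s/2$. With these choices, $v\le M$ in $B_1$ implies $v_\rho\le M$ in $B_1$. By induction $v\le M\rho^{js}$ in $B_{\rho^j}$ for all $j$, and so $v(0)\le0$. Now take $\epsilon=2^{-s}M$, and apply this to $v(x)=(r/2)^{-s}u(y+rx/2)$ for each $y\in B'_{r/2}$.
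\end{proof}

\section{Weiss Monotonicity} \label{S: weiss}

Let $u$ be a minimizer in $B_1$. By Fubini's theorem, $r\mapsto u_r|_S$ is locally absolutely continuous from $(0,1]$ to $L^2(S,\sigma)$, and for a.e.\ $r$
\[
\dot u_r:=r\partial_ru_r=\partial_\nu u_r-su_r\quad\text{on }S.
\]
The next formula goes back to Weiss \cite{W}. For \eqref{E: functional} it is due to \cite{AP} when $a=0$ and to \cite{A} in general. A proof is given in the appendix.

\begin{theorem} \label{T: weiss}
The function $W(r)=J(u_r,B_1)-s\|u_r\|^2$ is locally absolutely continuous on $(0,1]$, and $rW'(r)\ge\|\dot u_r\|^2$ for a.e.\ $r$.
\end{theorem}

We follow the two phases separately, through the locally absolutely continuous functions
\[
h_\pm(r)=\|u_r^\pm\|,\qquad E_\pm(r)=\int_{B_1}|\nabla u_r^\pm|^2\,d\mu .
\]

\begin{corollary} \label{C: phases}
We have
\begin{equation} \label{E: split}
W\ge(E_+-sh_+^2)+(E_--sh_-^2),
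\end{equation}
and for a.e.\ $r$ and either sign,
\begin{equation} \label{E: ode}
rW'\ge(rh_\pm')^2,\qquad rh_\pm h_\pm'\ge E_\pm-sh_\pm^2 .
\end{equation}
Moreover
\begin{equation} \label{E: sup}
\sup_{B_{1/2}}u_r^\pm\le Ch_\pm(r).
\end{equation}
\end{corollary}

\begin{proof}
Dropping the thin term of $J$ gives \eqref{E: split}. The first inequality in \eqref{E: ode} follows from Theorem \ref{T: weiss} and $|rh_\pm'|\le\|r\partial_ru_r^\pm\|\le\|\dot u_r\|$. For the second, test the $a$-subharmonicity of $u^\pm$ with $u^\pm\min\{1,j(r-|x|)^+\}$ and let $j\to\infty$. After rescaling, this gives for a.e.\ $r$
\[
E_\pm\le\int_Su_r^\pm\,\partial_\nu u_r^\pm\,d\sigma=rh_\pm h_\pm'+sh_\pm^2 .
\]
In particular $r^{2s}h_\pm^2=\|u^\pm(r\,\cdot)\|^2$ is nondecreasing. Integrating in polar coordinates yields $\int_{B_1}(u_r^\pm)^2\,d\mu\le Ch_\pm(r)^2$, and \eqref{E: sup} follows from Proposition \ref{P: bounded}.
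\end{proof}

\section{A Steklov Eigenvalue Bound} \label{S: steklov}

Set $\kappa=\min\{1,2s\}$, and note that $\kappa>s$. The following inequality takes the place of the lower bound on homogeneities in \cite{A}. A version for even $a$-harmonic functions is derived from Almgren's formula in \cite[Section 4]{ALP}. We adapt instead the classical construction of spherical harmonics.

\begin{lemma} \label{L: steklov}
If $v\in H^1(a,B_1)$ and $\int_Sv\,d\sigma=0$, then $\int_{B_1}|\nabla v|^2\,d\mu\ge\kappa\|v\|^2$.
\end{lemma}

\begin{proof}
By density we may assume that $v$ is a polynomial. Its odd and even parts in $x_n$ have mean zero on $S$ and are orthogonal for both quadratic forms. So we may treat them separately.

If $v$ is odd, then $v/x_n$ is a polynomial. Since $a-1=-2s$,
\begin{align*}
0\le\int_{B_1}\Bigl|\nabla v-2s\frac v{x_n}e_n\Bigr|^2d\mu
&=\int_{B_1}|\nabla v|^2\,d\mu-2s\int_{B_1}\partial_n\Bigl(|x_n|^a\frac{v^2}{x_n}\Bigr)dx\\
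&=\int_{B_1}|\nabla v|^2\,d\mu-2s\|v\|^2 .
\end{align*}

If $v$ is even, let $V$ be the space of polynomials that are even in $x_n$ and have degree at most $\deg v$. Let $p$ minimize $\int_{B_1}|\nabla p|^2\,d\mu$ over the finite dimensional affine space $v+(1-|x|^2)V$. With $\Delta_a=\Delta+\frac a{x_n}\partial_n$, the first variation reads
\[
\int_{B_1}(1-|x|^2)\,q\,\Delta_ap\,d\mu=0\quad\text{for all }q\in V.
\]
(The thin space contributes no boundary term, since $|x_n|^a\partial_np=O(|x_n|^{1+a})$.) We may take $q=\Delta_ap$, and so $\Delta_ap=0$. The part $p_m$ of $p$ that is homogeneous of degree $m$ then also satisfies $\Delta_ap_m=0$, whence
\[
\int_{B_1}\nabla p_m\cdot\nabla p_l\,d\mu=m\int_Sp_mp_l\,d\sigma .
\]
Exchanging $m$ and $l$ shows that both integrals vanish for $m\ne l$. As $p=v$ on $S$ has mean zero, $p_0=0$. Therefore
\[
\int_{B_1}|\nabla v|^2\,d\mu\ge\int_{B_1}|\nabla p|^2\,d\mu=\sum_{m\ge1}m\|p_m\|^2\ge\|v\|^2 . \qedhere
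\]
\end{proof}

We apply the lemma by the device used in Courant's nodal domain theorem.

\begin{corollary} \label{C: alternative}
If $h_+(r)$ and $h_-(r)$ are both positive, then $E_+(r)\ge\kappa h_+(r)^2$ or $E_-(r)\ge\kappa h_-(r)^2$.
\end{corollary}

\begin{proof}
Choose $t>0$ so that $u_r^+-tu_r^-$ has mean zero on $S$. Lemma \ref{L: steklov} gives $E_++t^2E_-\ge\kappa(h_+^2+t^2h_-^2)$.
\end{proof}

\section{Separation of the Free Boundaries} \label{S: separation}

The next lemma is the main step. It holds whether or not the origin is a free boundary point.

\begin{lemma} \label{L: small}
If $u$ is a minimizer in $B_1$, then $\displaystyle\liminf_{r\to0}\,\min\{h_+(r),h_-(r)\}=0$.
\end{lemma}

\begin{proof}
Suppose instead that $h_+,h_-\ge m>0$ on some interval $(0,r_0)$, and put $\delta=(\kappa-s)m>0$. The sets
\[
A_\pm=\{r\in(0,r_0): E_\pm(r)\ge\kappa h_\pm(r)^2\}
\]
are relatively closed, and they cover $(0,r_0)$ by Corollary \ref{C: alternative}. The second inequality in \eqref{E: ode} gives
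\begin{equation} \label{E: growth}
rh_\pm'\ge\delta\quad\text{a.e.\ on }A_\pm .
\end{equation}
The first then gives $rW'\ge\delta^2$ a.e.\ on $(0,r_0)$. Hence $W(r)\to-\infty$ as $r\to0$, and $W<0$ on some interval $(0,r_1)\subset(0,r_0)$.

On the other hand, $W>0$ on $A_+\cap A_-$ by \eqref{E: split}. So $A_+$ and $A_-$ do not meet in $(0,r_1)$. Since this interval is connected, it lies in one of them, say $A_-$. Integrating \eqref{E: growth} shows that $h_-(r)\to-\infty$ as $r\to0$. This is impossible, since $h_-\ge0$.
\end{proof}

The first half of Theorem I follows at once.

\begin{theorem} \label{T: separation}
Let $u$ be a minimizer in $D$. Every point of $D'$ is the center of a thin ball on which $u\ge0$, or of one on which $u\le0$. In particular $\Gamma^+\cap\Gamma^-=\emptyset$.
\end{theorem}

\begin{proof}
Translate and rescale so that the point is the origin and $u$ is a minimizer in $B_1$. By Lemma \ref{L: small} and \eqref{E: sup}, there is an $r$ for which one of $u_r^+$, $u_r^-$ is at most $2^{-s}\epsilon$ in $B_{1/2}$. By Theorem \ref{T: nondegeneracy}, that function vanishes on $B'_{1/4}$.
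\end{proof}

For the second half we use Lemma \ref{L: poisson} again, this time as a lower bound.

\begin{theorem} \label{T: solid}
Let $u$ be a minimizer in $D$. If $x_0\in\Gamma^+$, then $u\ge0$ in a solid ball centered at $x_0$. If $x_0\in\Gamma^-$, then $u\le0$ in such a ball.
\end{theorem}

\begin{proof}
By symmetry we may take $x_0=0\in\Gamma^+$. Then $u$ is positive somewhere in every thin ball about the origin. By Theorem \ref{T: separation} and a rescaling, we may therefore assume that $u$ is a minimizer in $B_1$, that $u\ge0$ on $B_1'$, and that $|u|\le M$ in $B_1$. Theorem \ref{T: nondegeneracy} gives $\sup_{B_\rho}u>\epsilon\rho^s$ for all $\rho\le1$. By \eqref{E: upper},
\[
I(\rho)\ge c\rho^{-s}-M\quad\text{for }0<\rho\le1/8 .
\]
Now apply Lemma \ref{L: poisson} to $-u$, for which $g=-u$, and use $|x-y|\le|x|+|y|$. For a.e.\ $x\in B_{1/8}$ we obtain
\begin{align*}
u(x)&\ge\int_{B'_{1/2}}P(x,y)u(y)\,dy-CM|x_n|^{2s}\\
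&\ge|x_n|^{2s}\bigl(cI(|x|)-CM\bigr)\ge|x_n|^{2s}\bigl(c|x|^{-s}-CM\bigr).
\end{align*}
The last expression is nonnegative when $|x|$ is small.
\end{proof}

\appendix
\section{Proof of the Weiss Formula}

\begin{proof}[Proof of Theorem \ref{T: weiss}]
As in \cite{W}, we compare $u_r$ with the homogeneous extension of its boundary values,
\[
z(x)=|x|^su_r(x/|x|).
\]
For a.e.\ $r$ the function $u_r|_S$ lies in $H^1(S,\sigma)$, and its trace on the equator $S'$ is the restriction of the thin trace of $u_r$. To see this, approximate $u$ by smooth functions and use Fubini's theorem. For such $r$, $z$ is a competitor for $u_r$ in $B_1$. Write $F(t)=\lambda^+\chi_{\{t>0\}}+\lambda^-\chi_{\{t<0\}}$, and let $\nabla_\theta$ be the tangential gradient on $S$. Since $2s+a=1$, polar coordinates give
\[
(n-1)J(z,B_1)=\int_S\bigl(s^2u_r^2+|\nabla_\theta u_r|^2\bigr)\,d\sigma+\int_{S'}F(u_r)\,d\H^{n-2}.
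\]
The function $J(u_r,B_1)=r^{1-n}J(u,B_r)$ is locally absolutely continuous in $r$. For a.e.\ $r$,
\begin{align*}
r\frac d{dr}J(u_r,B_1)
&=-(n-1)J(u_r,B_1)+\int_S|\nabla u_r|^2\,d\sigma+\int_{S'}F(u_r)\,d\H^{n-2}\\
&=(n-1)\bigl(J(z,B_1)-J(u_r,B_1)\bigr)+\int_S\bigl((\partial_\nu u_r)^2-s^2u_r^2\bigr)\,d\sigma\\
&\ge\int_S\dot u_r(\dot u_r+2su_r)\,d\sigma
=\|\dot u_r\|^2+s\,r\frac d{dr}\|u_r\|^2 . \qedhere
\end{align*}
\end{proof}

\end{document}
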